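# Mixing Times for Stochastic Perturbations of Convex Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a billiard in a bounded convex planar table whose reflection angle is perturbed, at every collision, by a uniform noise of size $\epsilon$. Markarian, Rolla, Sidoravicius, Tal and Vares showed that this Markov chain is uniformly ergodic when the table is strictly convex and $C^2$, with no estimate of the rate. We prove that it is uniformly ergodic on every convex table, and that its mixing time is at most polynomial in $1/\epsilon$. For smooth tables of positive curvature we show that the mixing time has order exactly $\epsilon^{-2}$.

## 1. Introduction

Random reflection laws serve as models of rough walls and as sampling algorithms. When the outgoing direction is drawn independently of the incoming one, ergodicity is known for very general tables [Ev01, CPSV09], and there are explicit rates for convex ones [DV15, Fe19]. In those models one collision erases all memory of the velocity.

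Here we study the opposite regime, introduced in [MRSTV15], where the reflection is specular up to an error of size $\epsilon$. That paper proves uniform ergodicity for strictly convex $C^2$ tables. When the curvature does not vanish, it also shows that after $O(\epsilon^{-2})$ collisions the transition density exceeds some $b(\epsilon)>0$. Since $b(\epsilon)$ comes from a compactness argument, neither result bounds the time needed to approach equilibrium. We know of no later estimate for this model.

We remove both hypotheses on the table and obtain a rate. Corners, flat sides and singular curvature are all allowed, and the mixing time is always polynomial in $1/\epsilon$. On smooth tables of positive curvature we prove matching upper and lower bounds.

The main difficulty is that the noise does not preserve the invariant measure of the deterministic billiard, so estimates for volume-preserving noisy maps, such as those of [FNW04], do not apply. We follow the logarithm of the transition probabilities, an idea of Nash and Moser [Na58, Mo61]. We also use flows along random paths, as in [Ly83], and Nash inequalities, as in [DS96]. For hypoelliptic diffusions with small noise, sharp rates were obtained by related methods in [BL21, EHL25]. As in [EHL25], we first prove a bound averaged over time and then pass to a fixed time. The main new ingredient is a potential estimate valid on every convex table, Proposition 9.

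Section 2 contains the model and the results, and Section 3 the facts we need about the deterministic billiard. In Section 4 we state a quantitative Döblin condition, Proposition 5, deduce Theorem 1 from it, and prove the energy estimates. Proposition 5 is proved in Section 5. The sharp estimate, Theorem 2, is proved in Section 6.

## 2. Model and results

Throughout, $D\subset\mathbb R^2$ is a bounded open convex set. Its boundary $\Gamma$ is oriented counterclockwise and parametrized by arc length $s$. We rescale so that $|\Gamma|=1$. The curve has a tangent except at countably many corners.

The phase space $M$ consists of the pairs $(s,\theta)$, where $s$ is not a corner and $\theta\in[0,\pi]$ is the angle between the outgoing velocity and the oriented tangent. The billiard map $T$ is defined as usual when $0<\theta<\pi$ and the trajectory does not end at a corner. At the remaining points we set $Tx=x$. These points form a countable subset of each vertical line, so the noise almost surely avoids them.

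Fix $0<\epsilon<\pi/2$ and put $\theta^\epsilon=\min\{\max(\theta,\epsilon),\pi-\epsilon\}$. The kernel $Q$ keeps $s$ and replaces $\theta$ by a uniform point of the *window* $[\theta^\epsilon-\epsilon,\theta^\epsilon+\epsilon]$.

**Definition.** The perturbed billiard is the Markov chain $(X_n)$ with kernel $P_\epsilon(x,\cdot)=Q(Tx,\cdot)$. Its *mixing time* $n_\epsilon$ is the least $n$ such that
$$\|P_\epsilon^n(x,\cdot)-P_\epsilon^n(x',\cdot)\|\le \tfrac12\qquad\text{for all }x,x'\in M,$$
where $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$.

This is the chain of [MRSTV15].

**Theorem 1.** *For every bounded convex table there are constants $A$ and $C$, depending only on the ratio of its perimeter to its inradius, such that*
$$n_\epsilon\le C\epsilon^{-A}\qquad\text{for all }0<\epsilon<\pi/2 .$$
*In particular, $P_\epsilon$ has a unique invariant probability measure $\nu_\epsilon$, and every probability measure $\mu$ satisfies*
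$$\|\mu P^n_\epsilon-\nu_\epsilon\|\le 2\exp\big(-\epsilon^An/(2C)\big)\qquad\text{for all } n\ge 0.$$

**Theorem 2.** *If $\Gamma$ is $C^\infty$ with positive curvature, there are $c,C>0$ such that*
$$c\,\epsilon^{-2}\le n_\epsilon\le C\epsilon^{-2}\qquad\text{for all }0<\epsilon<\pi/2 .$$

Thus no exponent $A<2$ works for all tables. We do not know whether $A=2$ works for every convex table, or even for every $C^2$ table. The exponent given by our proof of Theorem 1 is large.

*Remark.* One cannot argue by treating $\nu_\epsilon$ as close to the cosine law $d\nu=\frac12\sin\theta\,ds\,d\theta$, an approximation suggested in [MRSTV15]. In the disc, $T$ preserves $\theta$. For a smooth nonzero $\varphi(\theta)\ge0$ with compact support in $(0,\pi)$, we get
$$0=\nu_\epsilon(Q\varphi-\varphi)=\tfrac{\epsilon^2}{6}\nu_\epsilon(\varphi'')+o(\epsilon^2).$$
But $\nu(\varphi'')=-\nu(\varphi)\ne0$, so $\nu_\epsilon$ does not converge to $\nu$.

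## 3. Basic properties of billiards in convex tables

Let $\rho$ be the inradius, and let $o$ be the centre of a disc of radius $\rho$ contained in $D$. The letters $c,C$ denote positive constants that may change from line to line, and subscripts indicate further dependence. In statements about general convex tables they depend only on $\rho$. Unless stated otherwise, $\epsilon$ is small in terms of these constants. Norms $\|\cdot\|_p$ refer to $\nu$.

We identify $x=(s,\theta)$ with its oriented chord, of length $t=t(x)$, and write $Tx=(s',\theta')$. Since $\Gamma$ is Lipschitz, turning the chord about one end gives
$$d\theta=\frac{\sin\theta'}{t}\,ds'\quad(s\text{ fixed}),\qquad |d\theta'|=\frac{\sin\theta}{t}\,ds\quad(s'\text{ fixed}).\tag{1}$$
Hence $d\nu=\frac{\sin\theta\sin\theta'}{2t}\,ds\,ds'$. The map $T$ preserves $\nu$ and is invertible almost everywhere.

A chord cuts $D$ into two *caps*. The right cap is bounded by the arc from $s$ to $s'$ and has angles $\theta$ and $\theta'$ at its ends. Every statement about right caps has a mirror image for left caps. A cap is *small* if its area is at most $\frac34|D|$.

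**Lemma 3.**

(a) *Turning a chord through an angle $\alpha$ about one end changes the areas of its caps by at most $\alpha$.*

(b) *The angles of a small cap are at most $\pi-c$, and its arc has length at most $Ct$.*

(c) *A chord passing within $\rho/2$ of $o$ has $t,\ \sin\theta,\ \sin\theta'\ge c$.*

*Proof.* Part (a) holds because $D$ has diameter less than $1$. Turning the chord until the complementary cap disappears gives the bound on the angles in (b). Radial projection from $o$ maps $\Gamma$ onto a circle in a bi-Lipschitz way, so the shorter of the two arcs has length at most $Ct$. For small $t$ this is the arc of the only small cap, and for other $t$ we use $|\Gamma|=1$. The chord in (c) contains the centre of a disc of radius $\rho/2$ lying in $D$. ∎

We will often combine (b) with the inequality
$$\sin\theta_1\le C\sin\theta_2\qquad\text{for }0\le\theta_1\le\theta_2\le\pi-c.\tag{2}$$

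For Theorem 2 we need Lazutkin's invariant curves [La73], in the smooth form due to Kovachev and Popov [KP90]; see also [Poe82, Po94]. The function $I$ below is the action variable of their normal form.

**Theorem 4** (Lazutkin; Kovachev–Popov). *Suppose that $\Gamma$ is $C^\infty$ with positive curvature. There are a function $I$ defined near $\{\theta=0\}$ and a compact set $\mathcal C\subset[0,\infty)$ with the following properties. The ratio $I/(1-\cos\theta)$ is positive and smooth up to the boundary. Each curve $\{I=a\}$ with $a\in\mathcal C$ is $T$-invariant. For every $K$, the set $[0,a]\setminus\mathcal C$ has measure $O(a^K)$ as $a\to0$.*

By time reversal, the same holds near $\{\theta=\pi\}$. We extend $I$ to a smooth function on $M$ that is positive in the interior. After shrinking $\mathcal C$, the set $\{I\le\max\mathcal C\}$ consists of two invariant collars, on which $I$ increases away from the boundary and $\partial_\theta^2I\ge c$. Define
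$$J=|\mathcal C\cap[0,I]| .$$
The homeomorphism $T$ preserves each region between invariant curves, and $J$ is constant on the gaps. Taking $K=16$, we have
$$J\circ T=J,\qquad |I-J|\le CI^{16},\qquad \nu\{I\le a,\ I\notin\mathcal C\}\le Ca^{16}.\tag{3}$$

## 4. The Markov chain and its energy

Write $P=P_\epsilon$ and $N=\lceil\epsilon^{-2}\rceil$. Theorem 1 follows from this form of Döblin's condition.

**Proposition 5.** *There are $A,\epsilon_0>0$, depending only on $\rho$, such that for $\epsilon\le\epsilon_0$,*
$$P^{6N}(x,B)\ge\epsilon^{A}\qquad\text{whenever } x\in M\text{ and }\nu(B)\ge\tfrac12 .$$

Its proof is given in Section 5.

*Proof of Theorem 1.* Suppose that $P^n(x,B)\ge b$ for all $x$ and all $B$ with $\nu(B)\ge\frac12$. Applying this to a set or to its complement gives
$$\sup_{x,x'}\|P^n(x,\cdot)-P^n(x',\cdot)\|\le1-b.$$
This supremum is submultiplicative in $n$, so
$$n_\epsilon\le n\lceil1/b\rceil.\tag{4}$$
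With Proposition 5, this bounds $n_\epsilon$ for $\epsilon\le\epsilon_0$. The windows increase with $\epsilon$, so $P_\epsilon\ge(\epsilon_0/\epsilon)P_{\epsilon_0}$ for $\epsilon>\epsilon_0$. In that range (4) therefore holds with $n$ and $b$ independent of $\epsilon$.

Finally, $P^{n_\epsilon}$ contracts total variation distances by a factor $\frac12$. This gives existence and uniqueness of $\nu_\epsilon$, and the bound $2^{-\lfloor n/n_\epsilon\rfloor}$. ∎

We now develop the estimates used in both theorems. Put $\lambda=\sin\epsilon/\epsilon\ge1-\epsilon^2/6$. The average of $\sin$ over $[\theta-\epsilon,\theta+\epsilon]$ is $\lambda\sin\theta$, and $\sin$ is negative on the part of this interval outside $[0,\pi]$. Hence
$$\nu P=\nu Q\ge\lambda\nu.\tag{5}$$

Let $w=\min(\sin\theta_1,\sin\theta_2)$. On triples $(s,\theta_1,\theta_2)$ consider the measure
$$d\mathsf m=\epsilon^{-1}w\,\mathbf 1_{|\theta_1-\theta_2|\le\epsilon}\,ds\,d\theta_1\,d\theta_2 ,$$
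whose mass is at most $4$. Write $\nabla g=g(s,\theta_2)-g(s,\theta_1)$, and set
$$\Phi(a)=\sup_{0\le\eta\le1}\big(\eta|a|-\eta^2/2\big).\tag{6}$$
This function is comparable to $\min(a^2,|a|)$ and satisfies $\Phi(a+b)\le2\Phi(a)+2\Phi(b)$. For bounded measurable $g$, define
$$\mathcal E(g)=\int\Phi(\nabla g)\,d\mathsf m,\qquad \mathcal E^*(g)=\mathcal E(g)+\mathcal E(g\circ T^{-1}).$$
The two terms of $\mathcal E^*$ measure the change of $g$ when a chord turns about its initial point and about its final point.

**Lemma 6.** *For $0<u\le1/\epsilon$,*
$$\|g-\nu(g)\|_1\le C\Big(u+\frac{\mathcal E^*(g)}{u\epsilon^2}\Big).$$

*Proof.* Put $V=\epsilon^{-1}\int\big(|\nabla g|+|\nabla(g\circ T^{-1})|\big)\,d\mathsf m$. By (6) with $\eta=u\epsilon$, it suffices to show $\|g-\nu(g)\|_1\le CV$.

Fix $s$ and split $[0,\pi]$ into equal intervals of length between $\epsilon/4$ and $\epsilon/2$. Let $p_i$ be the integral of $\sin$ over the $i$-th interval, and $\gamma_i$ the $\sin$-weighted mean of $g$ there. For $\theta_1,\theta_2$ in that interval or its neighbours, $\sin\theta_1\sin\theta_2/p_i\le Cw/\epsilon$. Therefore
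$$\sum_i\int_i|g-\gamma_i|\sin\theta\,d\theta+\sum_ip_i|\gamma_i-\gamma_{i+1}|$$
is at most $C$ times the integral of $|\nabla g|$ against $\mathsf m$ over this vertical line. The $p_i$ increase towards the middle interval. Telescoping towards it, we obtain $\|g-\bar g(s)\|_1\le CV$, where $\bar g(s)$ is the mean of $g$ on the vertical line.

The same holds for $g\circ T^{-1}$ and its means $\tilde g(s')$. Thus
$$\iint|\bar g(s)-\tilde g(s')|\,\frac{\sin\theta\sin\theta'}{t}\,ds\,ds'\le CV.$$
By (1) and Lemma 3(c), the points $s'$ whose chord to $s_1$ passes within $\rho/4$ of $o$ have total length at least $c$. If $s_2$ is within $\rho/4$ of $s_1$, their chords to $s_2$ pass within $\rho/2$ of $o$. The kernel above is at least $c$ on all these chords. So the integral of $|\bar g(s_1)-\bar g(s_2)|$ over such pairs is at most $CV$. Chaining along $\Gamma$ finishes the proof. ∎

**Lemma 7.** *Let $0\le g\le\Lambda$ and $g'=-\log Qe^{-g}$. Then*
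$$\nu(g')+c\Big(\mathcal E(g)+\mathcal E(g')+\int\Phi(g-g')\,d\nu\Big)\le\nu(g)+C\epsilon^2\min\{\Lambda,\log(1/\epsilon)\}.$$

*Proof.* We work on a fixed vertical line. Let $q(\theta_1,\theta_2)$ be the density of $Q$, and let $\tilde Q$ be a Markov kernel with density $Rq$, where $0\le R\le C$. Put $u=g(\theta_2)-g'(\theta_1)$. Since $\int qe^{-u}\,d\theta_2=1$,
$$\tilde Qg-g'=\int q\,(Ru+e^{-u}-1)\,d\theta_2\ \ge\int q\,\big(c\min(R,1)\Phi(u)-C(R-1)^2\big)\,d\theta_2.\tag{7}$$
The inequality between the integrands is elementary. For $R\ge\frac12$ and bounded $u$, use $e^{-u}-1+u\ge cu^2$. For $R\ge\frac12$ and large $|u|$, the left side is at least $c|u|$. For $R<\frac12$, it is at least $R|u|-1$.

We make two choices of $\tilde Q$. The first is $\tilde Q=Q$, for which (5) gives $\nu(Qg)\le\nu(g)+\epsilon^2\Lambda$.

The second choice preserves $\nu$. Let
$$H_0=\frac{w-\frac12\min(w,\epsilon)}{2\epsilon}\,\mathbf 1_{|\theta_1-\theta_2|\le\epsilon},\qquad \zeta(\theta_1)=\sin\theta_1-\int_0^\pi H_0\,d\theta_2 .$$
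Then $\frac12\min(\sin\theta,\epsilon)\le\zeta(\theta)\le2\min(\sin\theta,\epsilon)$. Split $[0,\pi]$ into intervals $W$ of length between $\epsilon/2$ and $\epsilon$, and put
$$H=H_0+\sum_W\frac{\zeta(\theta_1)\zeta(\theta_2)}{\int_W\zeta}\,\mathbf 1_{W\times W}.$$
This function is symmetric and has marginals $\sin\theta$. So the kernel with density $H/\sin\theta_1$ preserves $\nu$. Since $\int_W\zeta\ge c\epsilon^2$, it satisfies $R\le C$ and $|R-1|\le C\min(1,\epsilon/\sin\theta_1)$. The last term of (7) then has $\nu$-integral at most $C\epsilon^2\log(1/\epsilon)$.

For both choices, $q\min(R,1)\sin\theta_1\ge w/(4\epsilon)$ when $|\theta_1-\theta_2|\le\epsilon$. Integrating (7), we find
$$c\int\Phi\big(g(\theta_2)-g'(\theta_1)\big)\,d\mathsf m\le\nu(g)-\nu(g')+C\epsilon^2\min\{\Lambda,\log(1/\epsilon)\}.$$

It remains to compare energies. Given $|\theta_1-\theta_2|\le\epsilon$, there is an interval of length $\epsilon/2$ whose points $\theta_3$ are within $\epsilon$ of both and satisfy $\sin\theta_3\ge w/4$. Pass through $g'(\theta_3)$, or through $g(\theta_3)$, and average over $\theta_3$. This bounds $\mathcal E(g)$ and $\mathcal E(g')$ by a constant times the integral above. Taking $\theta_1=\theta_2$ and passing through $g(\theta_3)$ then bounds $\int\Phi(g-g')\,d\nu$. ∎

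Given a Borel set $B$ and $\Lambda\ge2$, define
$$g_n=-\log\big(e^{-\Lambda}+(1-e^{-\Lambda})P^n(\cdot,B)\big),\qquad G_n=\nu(g_n).$$
Then $0\le g_n\le\Lambda$ and $e^{-g_{n+1}}=Pe^{-g_n}$. Moreover,
$$g_n(x)\le\Lambda/2\quad\Longrightarrow\quad P^n(x,B)\ge e^{-\Lambda}.\tag{8}$$
Put
$$\mathcal D_n=\mathcal E(g_n)+\mathcal E(g_{n+1}\circ T^{-1})+\int\Phi(g_n\circ T-g_{n+1})\,d\nu.$$
Then $\mathcal E^*(g_{n+1})\le\mathcal D_n+\mathcal D_{n+1}$, and Lemma 7 reads
$$G_{n+1}+c\mathcal D_n\le G_n+C\epsilon^2\min\{\Lambda,\log(1/\epsilon)\}.\tag{9}$$

**Lemma 8.** *Let $a,\eta\in(0,1)$. If $\Lambda$ is large enough and $\epsilon$ small enough, each in terms of $a$, $\eta$ and $\rho$, then*
$$G_n\le\eta\Lambda\qquad\text{whenever }\nu(B)\ge a\text{ and }N\le n\le N/a.$$

*Proof.* For $k\le N/a$, (5) gives $\int P^k(\cdot,B)\,d\nu\ge c_a$. So $g_k\le C_a$ on a set of measure at least $c_a$, and
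$$G_k\le C_a\big(1+\|g_k-G_k\|_1\big).$$
By (9), $\sum_{k\le n}\mathcal D_k\le C_a\Lambda$. Given $\beta\in(0,\frac12)$, some $k\in[n-\beta N,n]$ therefore has $\mathcal E^*(g_k)\le C_a\Lambda\epsilon^2/\beta$. Lemma 6 with $u=\min(\sqrt\Lambda,1/\epsilon)$, followed by (9), gives
$$G_n\le G_k+C\beta\Lambda\le C_a\beta^{-1}\big(\sqrt\Lambda+\epsilon\Lambda\big)+C\beta\Lambda.$$
Choose $\beta$ first, and then the thresholds for $\Lambda$ and $\epsilon$. ∎

## 5. Proof of Döblin's condition

If $P^n(x,B)$ is very small, the functions $g_k$ are large along the trajectory issued from $x$. We show that this costs more energy than (9) allows. The chords of the trajectory may all be short, so we have to use many of them at once.

**Definition.** A random chord $Y$ is *$L$-spread* if the following conditions, or their mirror images, hold.

- Its law has density at most $L\epsilon^{-2}$ with respect to $\nu$.
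- Its right cap has area at most $\frac23|D|$.
- The open arc of that cap contains a random point $S$ whose law on $\Gamma$ has density at most $L$.

**Proposition 9.** *If $Y$ is $L$-spread, then every bounded measurable $g$ satisfies*
$$|\mathbb Eg(Y)-\nu(g)|\le C_L\big(\log(1/\epsilon)+\epsilon^{-2}\mathcal E^*(g)\big).$$

*Proof.* Let $\Delta_j=2^j\epsilon$, and let $j_*$ be the last index with $\Delta_{j_*}\le|D|/12$. Put $Y_0=Y$. For $j<j_*$, obtain $Y_{j+1}$ by turning $Y_j$ so as to enlarge its right cap, through an independent angle uniform in $[\Delta_j/2,\Delta_j]$. We turn about the initial point for even $j$ and about the final point for odd $j$. By Lemma 3(a), all these caps are small. Their arcs contain $S$.

*Step 1. The density of $Y_j$ is at most $C_L\Delta_j^{-2}$.*

For $j=0$ this is the hypothesis, and for $j=1$ it follows from (2). Let $j\ge2$ be even, the odd case being symmetric, and put $\Delta=\Delta_{j-1}$. Denote the ends of $Y_{j-2}$ by $a,b$, and those of $Y_{j-1}$ by $a,e$. Then $Y_j$ is determined by $e$ and its angle $\vartheta$ at $e$.

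Fix $(e,\vartheta)$. For $z\in\Gamma$, let $\ell(z)$ be the length of the arc from $z$ to $e$, and let $\beta(z)$ be the angle at $e$ of the corresponding cap. By (1), the conditional density of $(e,\vartheta)$ given $(a,b)$ is at most
$$\frac{8\sin\beta(a)}{\Delta^2\,|a-e|}\,\mathbf 1_{\mathcal A}.$$
Here $\mathcal A$ is the event that the cap from $a$ to $e$ is small, its arc contains $b$, and
$$\angle bae\ge\Delta/4,\qquad\vartheta-\Delta\le\beta(a)\le\vartheta.$$
By (2) and Lemma 3(b), it suffices to prove
$$\mathbb E\big[\mathbf 1_{\mathcal A}/\ell(a)\big]\le CL.\tag{10}$$

Put $\xi=-\log\ell$. On $\mathcal A$, each $z$ between $a$ and $S$ satisfies $\Delta/4\le\angle zae\le\pi-c$. The law of sines in the triangle $aze$ gives, for some constant $c_1\le1$,
$$\beta(a)-\beta(z)\ge\frac{|a-z|\sin\angle zae}{|z-e|}\ge c\Delta\Big(1-\frac{\ell(z)}{\ell(a)}\Big)\ge c_1\Delta\min\{\xi(z)-\xi(a),1\}.$$

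As a function of $\xi$, the angle $\beta$ is continuous and nonincreasing. Let $\omega$ be the measure $-d\beta/(c_1\Delta)$ on the $\xi$-axis, restricted to $\{\vartheta-2\Delta\le\beta\le\vartheta\}$. It depends only on $(e,\vartheta)$ and has mass at most $2/c_1$. On $\mathcal A$,
$$\omega[\xi(a),\xi']\ge\min\{\xi'-\xi(a),1\}\qquad\text{for }\xi(a)\le\xi'\le\xi(S).$$
Let $\omega^*(\xi)=\sup_{r>0}\omega[\xi-r,\xi]/r$, and define
$$h(\xi)=\mathbf 1_{\omega^*(\xi)\ge1}+\int_{\xi'\le\xi}e^{\xi'-\xi}\,d\omega(\xi').$$
On $\mathcal A$ we have $e^{\xi(a)-\xi(S)}\le h(\xi(S))$. The first term of $h$ gives this when $\xi(S)-\xi(a)\le1$, and the second gives it otherwise. The Hardy–Littlewood maximal inequality yields $\int h\,d\xi\le C$. Hence
$$\mathbb E\frac{\mathbf 1_{\mathcal A}}{\ell(a)}\le\mathbb E\frac{h(\xi(S))}{\ell(S)}\le L\int h\,d\xi\le CL,$$
which is (10).

*Step 2. The cost of the path.*

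Divide the $j$-th turn into $2^j$ equal moves. Their common size is uniform in $[\epsilon/2,\epsilon]$. Each move defines a triple consisting of the pivot and the angles there before and after the move. By Step 1 and (2), this triple has density at most $C_L\Delta_j^{-2}$ with respect to $\mathsf m$. The sum $\phi_j$ of these $2^j$ densities satisfies
$$\phi_j\le C_L2^{-j}\epsilon^{-2},\qquad\int\phi_j\,d\mathsf m=2^j.$$
So $\phi=\sum_{j<j_*}\phi_j$ is at most $C_L\epsilon^{-2}$, and
$$\int\phi^2\,d\mathsf m\le2\sum_j\int\phi_j\sum_{i\ge j}\phi_i\,d\mathsf m\le C_L\epsilon^{-2}\log(1/\epsilon).$$
Applying (6) pointwise with $\eta=\epsilon^2\phi/C_L\le1$, we obtain
$$\mathbb E|g(Y_0)-g(Y_{j_*})|\le\int\phi\,\big(|\nabla g|+|\nabla(g\circ T^{-1})|\big)\,d\mathsf m\le C_L\big(\log(1/\epsilon)+\epsilon^{-2}\mathcal E^*(g)\big).$$
Finally, $Y_{j_*}$ has density at most $C_L$. Lemma 6 with $u=1$ compares $\mathbb Eg(Y_{j_*})$ with $\nu(g)$ and completes the proof. ∎

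We next find spread chords along the chain. For $k\ge1$, let $F_k$ be the event that the right cap of $X_k$ is the smaller one and the angle of $X_{k+1}$ falls in the upper half of its window. On $F_k$, the chord
$$Y^k=T^{-1}X_{k+1}$$
is obtained by turning $X_k$ about its final point through at most $2\epsilon$, enlarging the right cap. Write $v(x)$ for the unit velocity of $x$. Given $X_{k-1}$, the final point of $X_k$ has density at most $\sin\theta'/(2\epsilon t)$ by (1). With (2), this gives, for $f\ge0$,
$$\mathbb E\big[t(X_k)f(Y^k)\mathbf 1_{F_k}\,\big|\,X_0,\dots,X_{k-1}\big]\le\frac C{\epsilon^{2}}\int f(y)\,\mathbf 1_{|v(y)-v(TX_{k-1})|\le4\epsilon}\,d\nu(y).\tag{11}$$

**Lemma 10.** *For every starting point there are a stopping time $1\le\kappa<N$, allowed to use independent randomness, and an event $F$ with $\mathbb P(F)\ge c$, such that $Y^\kappa$ conditioned on $F$ is $C$-spread.*

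*Proof.* Write $X_k=(s_k,\theta_k)$ and $v_k=v(X_k)$. Let $\tau$ be the first $k\ge1$ for which $s_{k+1}$ is at distance more than $\rho/2$ from $s_1$. Let $\mathbf e$ be the unit vector pointing from $s_1$ to $o$. At points within $\rho/2$ of $s_1$, the inner normal satisfies $\langle\mathbf n,\mathbf e\rangle\ge\rho/2$.

Let $\theta_k^-$ be the angle of $TX_{k-1}$, and $\mathbf t$ the unit tangent at $s_k$. For $k\ge2$,
$$v_k-v_{k-1}=(\sin\theta_k+\sin\theta_k^-)\Big(\mathbf n-\tan\frac{\theta_k-\theta_k^-}2\,\mathbf t\Big).$$
Hence $\langle v_k-v_{k-1},\mathbf e\rangle\ge c\sin\theta_k$ for $2\le k\le\tau$. Given the past, $\sin\theta_k\ge\epsilon/4$ with probability at least $\frac12$. It follows that
$$\mathbb E\,\#\{k\le\tau:\langle v_k,\mathbf e\rangle\in W\}\le C(1+|W|/\epsilon)\qquad\text{for every interval }W.\tag{12}$$
In particular $\mathbb E\tau\le C/\epsilon$, so $\mathbb P(\tau<N)\ge\frac12$.

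The closed arcs of the smaller caps of $X_1,\dots,X_\tau$ form a connected set containing $s_1$ and $s_{\tau+1}$. This set has length at least $\rho/2$. Let $S$ be an independent uniform point of $\Gamma$. Let $\kappa$ be the first $k\ge1$ such that $S$ lies in the open arc of the smaller cap of $X_k$, truncated at $N-1$. With probability at least $\rho/4$, we have $\kappa\le\tau$ and $S$ lies in that arc of $X_\kappa$. By symmetry we may assume that, with probability at least $\rho/8$, this happens with a right cap. Let $F$ be the intersection of that event with $F_\kappa$. Then $\mathbb P(F)\ge\rho/16$, so the density of $S$ given $F$ is at most $16/\rho$.

Given the chain, $S$ lies in the arc of $X_k$ with probability at most $Ct(X_k)$. The event $\{k\le\tau\}$ is determined by $X_0,\dots,X_{k-1}$. Thus (11) and (12) give
$$\mathbb E[f(Y^\kappa)\mathbf 1_F]\le\frac C{\epsilon^{2}}\int f(y)\,\mathbb E\,\#\{k\le\tau:|v_k-v(y)|\le6\epsilon\}\,d\nu(y)\le\frac C{\epsilon^{2}}\nu(f).$$
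This is the required density bound. The bound on the area follows from Lemma 3(a). ∎

*Proof of Proposition 5.* By Lemma 3(c), there is $t_0\ge c$ with $\nu\{t\ge t_0\}\ge c$. By (5),
$$\int\mathbb P_y\big(t(X_k)\ge t_0\big)\,d\nu(y)\ge c\qquad\text{for }1\le k\le N.$$
Averaging over $k$, we find a set $\mathcal G$ with $\nu(\mathcal G)\ge c$ and the following property. For each $y\in\mathcal G$, at least $cN$ values of $k\in[1,N]$ satisfy $\mathbb P_y(t(X_k)\ge t_0)\ge c$. Call these values *good*.

For good $k$, intersect $\{t(X_k)\ge t_0\}$ with $F_k$ or with its mirror image to obtain an event of probability at least $c$. Conditioned on this event, $Y^k$ is $C$-spread. This follows from (11), with $S$ uniform on the arc of the smaller cap of $X_k$.

Let $\eta>0$ be small and put $\Lambda=\eta^{-1}\log(1/\epsilon)$. The constants below do not depend on $\eta$. Consider the functions $g_n$ associated with $\mathcal G$, or with a set $B$ of measure at least $\frac12$. For small $\epsilon$, Lemma 8 and (9) give
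$$G_k\le\eta\Lambda\quad(N\le k\le6N),\qquad\sum_{k=N}^{6N}\mathcal D_k\le C\eta\Lambda .$$
Let $Y$ be $C$-spread. Since $|a|\le1+\Phi(a)$, its density bound gives
$$\mathbb E|g_k(TY)-g_{k+1}(Y)|\le1+C\epsilon^{-2}\mathcal D_k.$$
Put $b_k=\eta\Lambda+\epsilon^{-2}(\mathcal D_k+\mathcal D_{k+1})$. Proposition 9, applied to $g_{k+1}$, now shows that
$$\mathbb Eg_k(TY)\le Cb_k\quad(N\le k<6N),\qquad\sum_{k=N}^{6N-1}b_k\le C\eta\Lambda N.\tag{13}$$

The process $\exp(-g_{n-k}(X_k))$, $0\le k\le n$, is a martingale. By Jensen's inequality, any stopping time $\sigma\le n$ and any event $F$ of positive probability satisfy
$$g_n(x)\le\mathbb E_x\big[g_{n-\sigma}(X_\sigma)\,\big|\,F\big]+\log\frac1{\mathbb P_x(F)}.\tag{14}$$

*Step 1. Reaching $\mathcal G$.* Use the functions associated with $\mathcal G$, and any $x\in M$. Apply (14) with $\sigma=\kappa+1$ and the event of Lemma 10. Since $g_k\ge0$, averaging over $n$ and using (13) gives
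$$\frac1N\sum_{n=2N+1}^{3N}g_n(x)\le C+\frac1N\sum_{k=N}^{3N}\mathbb E_x\big[g_k(TY^\kappa)\,\big|\,F\big]\le C\eta\Lambda.$$
If $\eta$ is small, (8) shows that $P^{n}(x,\mathcal G)\ge e^{-\Lambda}$ for some $n\in(2N,3N]$.

*Step 2. From $\mathcal G$ to $B$.* Use the functions associated with $B$. Let $y\in\mathcal G$ and $3N\le n\le4N$. For each good $k$, (13) and (14) give $g_n(y)\le C+Cb_{n-k-1}$. Averaging over the good values of $k$, we get $g_n(y)\le C\eta\Lambda$. If $\eta$ is small, then $P^n(y,B)\ge e^{-\Lambda}$ for every such $n$.

The two steps together yield $P^{6N}(x,B)\ge e^{-2\Lambda}=\epsilon^{2/\eta}$. ∎

## 6. A sharp estimate in Döblin's condition

In this section $\Gamma$ is $C^\infty$ with positive curvature, and constants depend on $D$. A disc of fixed radius rolls inside $D$, so
$$t\ge c\max(\sin\theta,\sin\theta').\tag{15}$$
We work with the chain $Z_n=TX_n$, observed just before the noise acts.

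The invariant function $J$ of (3) is only Lipschitz, so Taylor's formula does not give its drift. The next lemma lets us replace it by the smooth function $I$.

Fix a small $\delta_0>0$. The constants in Lemmas 11 and 12 do not depend on it. Given $\epsilon^{1/4}\le\delta\le\delta_0$, a Borel set $U\subset\{\delta\le\theta\le\pi-\delta\}$ and a starting point $Z_0=z\in U$, put
$$m=\lfloor\delta^3\epsilon^{-2}\rfloor,\qquad\tau_U=\min\{n:Z_n\notin U\},\qquad\tau=\min(\tau_U,m).$$

**Lemma 11.**

(a) *For $2\le n\le m$, the law of $Z_n$ restricted to $\{\tau_U>n\}$ has a density $u_n$ with respect to $\nu$, and $\|u_n\|_2^2\le C/(\delta\epsilon^2n)$.*

(b) *If $\psi$ is Lipschitz in $\theta$, then*
$$\Big|\mathbb E\sum_{n<\tau}(Q\psi-\psi)(Z_n)\Big|\le C\big(\epsilon\|\partial_\theta\psi\|_\infty+\|\partial_\theta\psi\|_4\big).$$
*The norms may be restricted to points at vertical distance at most $\epsilon$ from $U$.*

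*Proof.* Write $\mathcal E_2(f)=\int(\nabla f)^2\,d\mathsf m$. All densities below are supported in $\{\delta/2\le\theta\le\pi-\delta/2\}$. There $\sin\theta$ changes by a bounded factor over distances up to $\delta$.

By (1) and (15), $u_2\le C/(\delta\epsilon^2)$. For $n\ge2$,
$$u_{n+1}=\lambda\mathbf 1_U\,(\hat Qu_n)\circ T^{-1},$$
where $\hat Qu(s,\theta)$ is the $\sin$-weighted average of $u$ over $[\theta-\epsilon,\theta+\epsilon]$. We have $\lambda\int\hat Q(u^p)\,d\nu=\int u^p\,d\nu$. For $p\in\{3/2,2\}$ and $u,a\ge0$,
$$u^p-a^p-pa^{p-1}(u-a)\ge c\,(u^{p/2}-a^{p/2})^2.$$
Therefore $\hat Q(u^p)-(\hat Qu)^p$ is at least $c$ times the variance of $u^{p/2}$ under $\hat Q$. Integrating,
$$\|u_n\|_p^p-\|u_{n+1}\|_p^p\ge c\,\mathcal E_2(u_n^{p/2}).\tag{16}$$

(a) For $\epsilon\le\Delta\le\delta/4$, let $\mathsf A$ be the uniform average over $[\theta-\Delta,\theta+\Delta]$. On the functions considered, it is bounded in $L^1$ and $L^2$. Dividing a vertical displacement into $\lceil\Delta/\epsilon\rceil$ equal moves gives
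$$\|u-\mathsf Au\|_2^2+\|\hat Qu-\mathsf Au\|_2^2\le C(\Delta/\epsilon)^2\mathcal E_2(u).$$
The function $f=\mathsf A[\mathbf 1_U(\mathsf Au_n)\circ T^{-1}]$ has $\|f\|_1\le C$. By (1) and (15),
$$f\le\frac C\Delta\int\sup_\theta\mathsf Au_n(s,\theta)\,ds\le\frac C{\delta\Delta^2}.$$
Also,
$$\|u_{n+1}\|_2\le\|u_{n+1}-\mathsf Au_{n+1}\|_2+C\|\hat Qu_n-\mathsf Au_n\|_2+\|f\|_2.$$
With (16), the nonincreasing sequence $a_n=\|u_n\|_2^2$ thus satisfies
$$a_{n+1}\le C(\Delta/\epsilon)^2(a_n-a_{n+2})+\frac{C}{\delta\Delta^2}.$$
Some $n\in[k,2k)$ has $a_n-a_{n+2}\le2a_k/k$. Take $\Delta^2=c_2\epsilon^2k$ with $c_2$ small. For $1/c_2\le k\le m$ we obtain
$$a_{2k}\le\frac{a_k}4+\frac{C}{\delta\epsilon^2k}.$$
Iterating from the bound on $u_2$ proves (a).

(b) The terms $n=0,1$ contribute at most $2\epsilon\|\partial_\theta\psi\|_\infty$. For $2\le n<m$, the symmetry of the noise on $U$ shows that the $n$-th term equals
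$$-\frac1{8\epsilon}\int_{|\theta_1-\theta_2|\le\epsilon}\nabla(u_n\sin\theta)\,\nabla\psi\;ds\,d\theta_1\,d\theta_2 .$$
We use the bounds
$$|\nabla u|\le C|\nabla u^{3/4}|\,\big(u(\theta_1)+u(\theta_2)\big)^{1/4},\qquad\|\nabla\psi\|_{L^4(\mathsf m)}\le C\epsilon\|\partial_\theta\psi\|_4.$$
By Hölder's inequality, the $n$-th term is at most
$$C\|\partial_\theta\psi\|_4\Big(\epsilon\,\mathcal E_2(u_n^{3/4})^{1/2}+\epsilon^2\delta^{-1}\|u_n\|_{4/3}\Big)$$
in absolute value. Since $\|u_n\|_1\le1$, we have $\|u_n\|_{3/2}^{3/2}\le\|u_n\|_2$ and $\|u_n\|_{4/3}\le\|u_n\|_2^{1/2}$. Sum the parenthesis over $k\le n<2k$, for $k\le m$. By Cauchy–Schwarz, (16), part (a) and $\epsilon\sqrt k\le\delta$, the sum is at most
$$C\epsilon\sqrt k\,\|u_k\|_2^{1/2}\le C(\epsilon^2k/\delta)^{1/4}.$$
These bounds have a bounded sum over dyadic $k\le m$. ∎

On $\{I\le2\delta_0\}$ we have
$$QI-I\ge c\epsilon^2.\tag{17}$$
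Where the window is centred, this follows from $\partial_\theta^2I\ge c$. Truncation only moves the window in the direction in which $I$ increases.

**Lemma 12.** *Let $\delta_0$ be small enough and $\epsilon^{1/4}\le\delta\le\delta_0$.*

(a) *If $I(z)=\delta$ and $U=\{\delta/2<I<2\delta\}$, then $\mathbb P(\tau_U\le m)\le\frac1{10}$ and*
$$\mathbb EJ(Z_\tau)-J(z)\ge c\epsilon^2\,\mathbb E\tau.$$

(b) *If $I(z)\ge\delta$ and $U=\{I>\delta/2\}$, then $\mathbb P(\tau_U\le m)\le\frac1{10}$.*

*Proof.* Since $I\le C\sin^2\theta$, both sets lie in $\{\delta\le\theta\le\pi-\delta\}$. Let $f(a)$ be $a$ or $(a-\delta)^2$ in case (a), and $(\delta-a)_+^2$ in case (b). Put $\psi=f(J)-f(I)$. Almost everywhere,
$$\partial_\theta\psi=\big(f'(J)\mathbf 1_{\mathcal C}(I)-f'(I)\big)\,\partial_\theta I.$$
In case (a) only the region $\{I\le3\delta\}$ matters, and in case (b) $\psi$ vanishes outside it. By (3), on this region $\|\partial_\theta\psi\|_\infty\le C$ and $\|\partial_\theta\psi\|_4\le C\delta^4$. Using $J\circ T=J$, Lemma 11(b) and $\epsilon\le\delta^4$, we get
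$$\mathbb Ef(J(Z_\tau))-f(J(z))=\mathbb E\sum_{n<\tau}\big(Qf(I)-f(I)\big)(Z_n)+O(\delta^4).\tag{18}$$

For the two quadratic choices of $f$, each summand is at most $C\epsilon^2$ and $f(J(z))\le C\delta^4$. Outside $U$ we have $f(J)\ge\delta^2/4$. Therefore
$$\mathbb P(\tau_U\le m)\le C\delta^{-2}(\epsilon^2m+\delta^4)\le C\delta\le\tfrac1{10}.$$
In case (a) it follows that $\epsilon^2\mathbb E\tau\ge\delta^3/2$. Now take $f(a)=a$ in (18) and use (17). The error $O(\delta^4)$ is absorbed when $\delta_0$ is small. ∎

*Proof of Theorem 2.* Fix $\delta_0$ as in Lemma 12, and let $m_0=\lfloor\delta_0^3\epsilon^{-2}\rfloor$. By Theorem 1 and the bound $n_\epsilon\ge1$, we may assume that $\epsilon$ is small.

*Step 1. The lower bound.* Start two copies of $(Z_n)$ on $\{I=\delta_0\}$, one in each collar. By Lemma 12(a), each stays in $\{\delta_0/2<I<2\delta_0\}$ up to time $m_0$ with probability at least $\frac9{10}$. While doing so it cannot change collar, since $T$ preserves each collar. The two laws at time $m_0$ are thus at distance at least $\frac45$. As $T$ is a bijection, $n_\epsilon>m_0$.

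*Step 2. Leaving the boundary.* Divide the evolution of $(Z_n)$ into stages. From a point with $\epsilon^{1/4}\le I<\delta_0$, a stage lasts for the time $\tau$ of Lemma 12(a). From a point with $I<\epsilon^{1/4}$, it lasts one step. At such a point, (3) and (17) give
$$QJ-J\ge c\epsilon^2-C\epsilon^4\ge c\epsilon^2/2.$$
So each stage increases the expectation of $J$ by at least $c\epsilon^2$ times its expected duration. Let $\sigma$ be the first time between stages, time $0$ included, at which $I\ge\delta_0$. Since $J$ is bounded, $\mathbb E\sigma\le C\epsilon^{-2}$ for every starting point. Choose an integer $K$, independent of $\epsilon$, with $\mathbb P(\sigma\le KN)\ge\frac12$.

*Step 3. The upper bound.* Condition on the past up to time $\sigma$. By Lemmas 12(b) and 11(a), the law of $Z_{\sigma+m_0}$ dominates a measure of mass at least $\frac9{10}$ whose density $u$ satisfies $\|u\|_2\le C$. The same holds for $X_{\sigma+m_0+1}$, with density $\lambda\hat Qu$.

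Let $\nu(B)\ge\frac12$. Apply Lemma 8 with $a=1/(K+3)$, a small $\eta$, and a large $\Lambda$ independent of $\epsilon$. By (8) and Markov's inequality,
$$\nu\{P^n(\cdot,B)<e^{-\Lambda}\}\le2\eta\qquad\text{for }N\le n\le(K+3)N.$$
By Cauchy–Schwarz, $X_{\sigma+m_0+1}$ avoids any one of these sets with conditional probability at least $\frac9{10}-C\sqrt\eta\ge\frac12$. On $\{\sigma\le KN\}$, use this with $n=(K+3)N-\sigma-m_0-1$. We conclude that
$$P^{(K+3)N}(x,B)\ge\tfrac14e^{-\Lambda}\qquad\text{for every }x\in M.$$
The right side does not depend on $\epsilon$, so (4) gives $n_\epsilon\le C\epsilon^{-2}$. ∎
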